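\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,bm}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\ip}[2]{\left\langle #1\,,\,#2\right\rangle}
\newcommand{\cj}[1]{\overline{#1}}
\newcommand{\arr}[1]{\stackrel{#1}{\longrightarrow}}
\newcommand{\Span}{\overline{\operatorname{span}}}
\newcommand{\bz}{\mathbb Z}
\newcommand{\bc}{\mathbb C}
\newcommand{\bn}{\mathbb N}
\newcommand{\bt}{\mathbb T}
\newcommand{\V}{\mathcal V}
\newcommand{\K}{\mathcal K}
\newcommand{\Hs}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\B}{\mathcal B}
\newcommand{\Rel}{\mathcal R}

\begin{document}

\title[Cuntz algebras and infinite graphs]{Intertwiners and commutants of Cuntz representations associated to random walks on infinite graphs}
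\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Christoffersen and Dutkay associated a representation of the Cuntz algebra to a random walk on a countable labeled graph, and found the intertwining operators when the graphs are finite. We find them for all countable graphs and give a necessary and sufficient condition for irreducibility. We also determine which von Neumann algebras occur as commutants for connected walks. They are exactly the finite dimensional algebras in the positive recurrent case, the finite injective algebras with separable predual in the null recurrent case, and all injective algebras with separable predual in the transient case.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\begin{definition}
Let $\Lambda$ be a finite or countable alphabet with $N\geq2$ letters. Operators $(V_\lambda)_{\lambda\in\Lambda}$ on a Hilbert space form a \emph{row coisometry} if $\sum_\lambda V_\lambda V_\lambda^*=I$, with strong convergence. A row coisometry $(S_\lambda)$ made of isometries with orthogonal ranges is a \emph{representation of the Cuntz algebra} $\mathcal O_N$ \cite{Cun77}. For a word $w=\lambda_1\dots\lambda_n$ we write $S_w=S_{\lambda_1}\cdots S_{\lambda_n}$. An \emph{intertwiner} from $(S_\lambda)$ to $(S'_\lambda)$ is a bounded operator $A$ with $AS_\lambda=S'_\lambda A$ for all $\lambda$.
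\end{definition}

Dilation theory produces representations from row coisometries.

\begin{theorem}\label{thBJK}\cite{Pop89}, \cite[Theorem 5.1]{BJKW00}
Given a row coisometry $(V_\lambda)$ on $\K$, there is a representation $(S_\lambda)$ of $\mathcal O_N$ on a space $\Hs\supset\K$, unique up to unitary equivalence, such that $\K$ is cyclic and $S_\lambda^*|_\K=V_\lambda^*$. It is called the \emph{Cuntz dilation}. For two row coisometries, the compression $A\mapsto P_{\K'}A|_\K$ is a linear isometry from the intertwiners between the dilations onto
$$\B(\K,\K')^{\bm\sigma}=\Big\{T\in\B(\K,\K') : T=\sum_\lambda V'_\lambda TV_\lambda^*\Big\}.$$
\end{theorem}

Christoffersen and Dutkay \cite{CD20} applied this to the following objects.

\begin{definition}\label{defwalk}
A \emph{random walk} over $\Lambda$ is a directed graph with a finite or countable vertex set $\V$, whose edges carry labels in $\Lambda$ and non-zero complex weights, subject to two conditions.
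\begin{enumerate}
\item[(i)] For each label, at most one edge with that label leaves a given vertex, and at most one enters it.
\item[(ii)] $\sum_\lambda|\alpha_{i,\lambda}|^2=1$ for all $i\in\V$. Here $\alpha_{i,\lambda}$ is the weight of the edge $i\arr\lambda i\cdot\lambda$, or $0$ if there is no such edge.
\end{enumerate}
A word $w$ is \emph{possible} at $i$ if it labels a path from $i$. The end of this path is $i\cdot w$ and the product of its weights is $\alpha_{i,w}$. We put $\alpha_{i,w}=0$ if $w$ is not possible.

On $\K=\ell^2(\V)$, with basis $(e_i)$, the formula $V_\lambda^*e_i=\alpha_{i,\lambda}e_{i\cdot\lambda}$ defines a row coisometry. Its dilation is the \emph{Cuntz dilation of the walk}. The words \emph{connected} (that is, irreducible), \emph{recurrent}, \emph{transient} and \emph{harmonic} refer to the Markov chain that follows the edge $i\arr\lambda i\cdot\lambda$ with probability $|\alpha_{i,\lambda}|^2$.
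\end{definition}

In \cite{CD20} it is also required that two edges leaving a vertex have different ends. We do not need this. Consider two walks $(\V,\alpha)$ and $(\V',\alpha')$ and put $T_{i,i'}=\ip{Te_i}{e_{i'}}$. A bounded operator $T$ is in $\B(\K,\K')^{\bm\sigma}$ exactly when
\begin{equation}\label{eqharm}
T_{i,i'}=\sum_{\lambda}\alpha_{i,\lambda}\cj{\alpha'_{i',\lambda}}\,T_{i\cdot\lambda,i'\cdot\lambda}\qquad(i\in\V,\ i'\in\V').
\end{equation}

\begin{definition}\label{defCD}\cite{CD20}
A word is possible at $x=(i,i')$ if it is possible at both vertices, and then $x\cdot w=(i\cdot w,i'\cdot w)$. A non-empty set $C\subset\V\times\V'$ is \emph{invariant} if it is closed under possible words, and \emph{minimal} if it contains no smaller invariant set. Such a set is \emph{balanced} if, for all $x=(i,i')\in C$,
\begin{enumerate}
\item[(a)] $|\alpha_{i,\lambda}|=|\alpha'_{i',\lambda}|$ for every letter $\lambda$;
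\item[(b)] $\alpha_{i,w}=\alpha'_{i',w}$ for every possible word $w$ with $x\cdot w=x$.
\end{enumerate}
The \emph{row} of a set of pairs $C$ over $i$ is $\{i':(i,i')\in C\}$. \emph{Columns} are defined symmetrically.
\end{definition}

The main theorem of \cite{CD20} says that, for finite graphs, $\B(\K,\K')^{\bm\sigma}$ has one free scalar parameter for each balanced minimal invariant set. For infinite graphs this fails in both directions: a balanced set may carry no intertwiner, and intertwiners may exist when there is no balanced set (Examples \ref{exZ} and \ref{exchain}).

The sequel \cite{CDPW22} also works with finite graphs, and the general results of \cite{DKS01,BW24} concern finite dimensional $\K$. In infinite dimensions the commutant is the noncommutative Poisson boundary of the map $T\mapsto\sum V_\lambda TV_\lambda^*$ \cite{Izu12}, and it has been computed in particular cases. Izumi \cite{Izu04} identified it as a crossed product for walks on groups, and Bhat, Bikram, De and Rakshit \cite{BBDR21} obtained type III factors from the full Fock space. Girotti \cite{Gir22} showed that the fixed points of a recurrent quantum channel form an algebra. We know of no earlier description for general walks, or of the class of commutants that they produce.

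The paper is organized as follows. Section 2 records two general facts about dilations, and Section 3 realizes the dilation of a walk on its path space. In Section 4 we describe the intertwiners for arbitrary walks. Section 5 treats recurrent walks, and Section 6 constructs walks with a prescribed commutant. To state the results we replace pairs of vertices by pairs of infinite paths.

\begin{definition}\label{defpaths}
Whenever no edge labeled $\lambda$ enters $j\in\V$, add new vertices $(w\lambda,j)$, one for each word $w$. Give $(\lambda_1\dots\lambda_n,j)$ a single outgoing edge, of label $\lambda_1$ and weight $1$, ending at $(\lambda_2\dots\lambda_n,j)$, where $(\emptyset,j)=j$. In the resulting walk $\widehat\V$, exactly one edge of each label enters each vertex, and every infinite path eventually stays in $\V$.

Let $X=\Lambda^\bn$. Write $\omega|n$ for the first $n$ letters of $\omega\in X$, and $[w]$ for the cylinder of a word $w$. For $i\in\widehat\V$ define a probability measure on $X$ by $\mu_i([w])=|\alpha_{i,w}|^2$, and define $\mu'_{i'}$ likewise. Let $\mu$ be a convex combination of all these measures with strictly positive coefficients. Put
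$$\rho_i=\frac{d\mu_i}{d\mu},\qquad \V_\omega=\{i\in\widehat\V:\rho_i(\omega)>0\},$$
and similarly $\rho'_{i'}$ and $\V'_\omega$. The spaces
$$Z=\{(i,\omega):i\in\V_\omega\},\qquad W=\{(i,i',\omega):i\in\V_\omega,\ i'\in\V'_\omega\}$$
carry the product of counting measure with $\mu$, and the shifts
$$\tau(i,\lambda\omega)=(i\cdot\lambda,\omega),\qquad\tau(i,i',\lambda\omega)=(i\cdot\lambda,i'\cdot\lambda,\omega).$$
Sets and functions are measurable and are taken modulo null sets. They are \emph{invariant} if they are unchanged by pulling back along $\tau$. The invariant functions on $Z$ are the functions on the Poisson boundary of the first walk. For $w$ possible at $x=(i,i')$, put
$$u(x,w)=\alpha_{i,w}\cj{\alpha'_{i',w}}\big/|\alpha_{i,w}\alpha'_{i',w}|.$$
\end{definition}

\begin{definition}
Let $\M\subset W$ be invariant. Its \emph{base} is its projection to $Z$.
\begin{enumerate}
\item[(i)] $\M$ is \emph{minimal} if it is not null and no proper invariant subset has the same base.
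\item[(ii)] $\M$ is \emph{balanced} if there is a function $\theta:\M\to\bt$, called a \emph{phase}, with $\theta(x,\lambda\omega)=u(x,\lambda)\,\theta(x\cdot\lambda,\omega)$. We extend $\theta$ by $0$ to $W$.
\item[(iii)] $\M$ has \emph{finite index} if there is $d<\infty$ such that, for a.e.\ $\omega$, all rows and columns of $\M_\omega=\{x:(x,\omega)\in\M\}$ have at most $d$ elements. The least such $d$ is the \emph{index}.
\end{enumerate}
\end{definition}

Condition (iii) is empty for finite graphs. It is the analogue of the finiteness condition on double cosets in Mackey's intertwining theorem for induced representations \cite{Mac51}.

\begin{theorem}\label{thmain}
Let $(\V,\alpha)$ and $(\V',\alpha')$ be any two random walks over $\Lambda$.
\begin{enumerate}
\item[(i)] There is an at most countable family $\mathcal C$ of pairwise disjoint balanced minimal invariant subsets of $W$, each of finite index, whose union contains every balanced invariant set of finite index.
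\item[(ii)] Fix such a family, and a phase $\theta_\M$ for each $\M\in\mathcal C$. For $c=(c_\M)_{\M\in\mathcal C}$, where $c_\M$ is a bounded invariant function on the base of $\M$, put
$$k_c(i,i',\omega)=\sum_{\M\in\mathcal C}\theta_\M(i,i',\omega)\,c_\M(i,\omega).$$
Let $\|c\|$ be the essential supremum of the operator norms of the matrices $k_c(\cdot,\cdot,\omega)$. Then
\begin{equation}\label{eqpoisson}
T_{i,i'}=\int_Xk_c(i,i',\omega)\sqrt{\rho_i(\omega)\rho'_{i'}(\omega)}\,d\mu(\omega)
\end{equation}
defines a linear isometry $c\mapsto T$ from $\{c:\|c\|<\infty\}$ onto $\B(\K,\K')^{\bm\sigma}$. Its inverse is given by
\begin{equation}\label{eqfatou}
k_c(x,\omega)=\lim_{n\to\infty}u(x,\omega|n)\,T_{x\cdot\omega|n}\qquad\text{a.e.\ on }W.
\end{equation}
\item[(iii)] If only finitely many $c_\M$ are non-zero, then $\|c\|<\infty$. The intertwiners obtained from such $c$ are strongly dense in the space of all intertwiners. When the two walks coincide, products and adjoints in the commutant correspond to products and adjoints of the matrices $k_c(\cdot,\cdot,\omega)$.
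\end{enumerate}
\end{theorem}

Corollary \ref{corcrit} turns this into necessary and sufficient conditions for disjointness and for irreducibility, stated on the graphs themselves. If the first walk is recurrent or finite, the $c_\M$ are scalars and \eqref{eqpoisson} becomes the formula of \cite{CD20} (Theorem \ref{threc}).

The second main result lists all the commutants.

\begin{theorem}\label{thrange}
Fix $\Lambda$. Let $M$ be a non-zero von Neumann algebra. Then $M$ is isomorphic to the commutant of the Cuntz dilation of a connected random walk over $\Lambda$ that is
\begin{enumerate}
\item[(i)] positive recurrent, if and only if $M$ is finite dimensional;
\item[(ii)] null recurrent, if and only if $M$ is finite and injective, with separable predual;
\item[(iii)] transient, if and only if $M$ is injective, with separable predual.
\end{enumerate}
In each case the walk can be chosen to use only two labels, with edges leaving the same vertex having different ends. In case \textup{(i)} the graph can be chosen finite.
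\end{theorem}

By Proposition \ref{prgen}, the algebras in (iii) include the commutant of every representation of $\mathcal O_N$ on a separable space. Section 7 contains examples.

\section{General results}

We need the inverse of the compression in Theorem \ref{thBJK}. The formula appears in \cite[Section 3]{CD20}. We include the argument because it also covers infinite $\Lambda$.

\begin{proposition}\label{prgen}
\begin{enumerate}
\item[(i)] An intertwiner also intertwines the adjoints $S_\lambda^*$ and $S_\lambda'^*$. The intertwiner with compression $T\in\B(\K,\K')^{\bm\sigma}$ is the weak limit of $A_n=\sum_{|w|=n}S'_wTP_\K S_w^*$. In particular, compression is a unital complete order isomorphism from the commutant onto $\B(\K)^{\bm\sigma}$.
\item[(ii)] The commutant of any representation of $\mathcal O_N$ is injective.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) If $A$ is an intertwiner, then $S_\lambda'^*A=\sum_\nu S_\lambda'^*S'_\nu AS_\nu^*=AS_\lambda^*$. The projections $P_n=\sum_{|w|=n}S_wP_\K S_w^*$ increase to $I$. If $A$ has compression $T$, then $P'_nAP_n=A_n$. Conversely, for $T\in\B(\K,\K')^{\bm\sigma}$ we have
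$$\|A_n\|=\|T\|,\qquad P'_nA_{n+1}P_n=A_n,\qquad A_{n+1}S_\lambda=S'_\lambda A_n.$$
So $A_n$ converges weakly to an intertwiner with compression $T$. When the two row coisometries coincide, the maps $A\mapsto T$ and $T\mapsto A_n$ are completely positive.

(ii) The commutant is the fixed point algebra of the normal endomorphism $B\mapsto\sum S_\lambda BS_\lambda^*$ of $\B(\Hs)$. A point-weak cluster point of the Ces\`aro means of its powers is a norm one projection onto the commutant.
\end{proof}

\section{A path space construction of the Cuntz dilation}

Disintegrating a representation over $X$ is a standard method; see \cite{BJP96,DJ14}. For a walk the fibers can be written down. The construction below does not need the counting assumption used in \cite[Section 4]{CD20}.

For a Borel set $E\subset X$ we have $\mu_i(\lambda E)=|\alpha_{i,\lambda}|^2\mu_{i\cdot\lambda}(E)$. Every vertex of $\widehat\V$ has the form $i\cdot\lambda$, and the same holds in $\widehat\V'$. Hence $\mu(\lambda E)=0$ if and only if $\mu(E)=0$. So $\mu(\lambda E)=\int_EJ_\lambda\,d\mu$ for some $J_\lambda>0$, and
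\begin{equation}\label{eqrho}
\rho_i(\lambda\omega)J_\lambda(\omega)=|\alpha_{i,\lambda}|^2\rho_{i\cdot\lambda}(\omega)\quad\text{a.e.},
\end{equation}
the right side being $0$ if there is no edge. Each null subset of $X$ lies in a null set that is stable under adding and deleting initial letters. We discard such sets as needed, so that \eqref{eqrho}, and any countable family of invariance relations, hold everywhere. Then
\begin{equation}\label{eqbij}
i\mapsto i\cdot\lambda\quad\text{is a bijection from $\V_{\lambda\omega}$ onto $\V_\omega$}.
\end{equation}
Define unitaries $U_\lambda(\omega):\ell^2(\V_{\lambda\omega})\to\ell^2(\V_\omega)$ by $U_\lambda(\omega)\delta_i=\frac{\alpha_{i,\lambda}}{|\alpha_{i,\lambda}|}\delta_{i\cdot\lambda}$.

\begin{theorem}\label{thmodel}
On $\Hs=\int_X^\oplus\ell^2(\V_\omega)\,d\mu(\omega)$, the operators given by
$$(S_\lambda^*f)(\omega)=J_\lambda(\omega)^{1/2}\,U_\lambda(\omega)f(\lambda\omega)$$
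form the Cuntz dilation of the walk, where $e_i$ is identified with the section $\rho_i^{1/2}\delta_i$. The projection $S_wS_w^*$ is multiplication by $1_{[w]}$.
\end{theorem}

\begin{proof}
The operator $S_\lambda^*$ is unitary from the sections supported in $[\lambda]$ onto $\Hs$, and vanishes on their orthogonal complement. This gives the Cuntz relations and the formula for $S_wS_w^*$.

The sections $e_i=\rho_i^{1/2}\delta_i$, $i\in\widehat\V$, are orthonormal, and \eqref{eqrho} gives $S_\lambda^*e_i=\alpha_{i,\lambda}e_{i\cdot\lambda}$. For a new vertex, $S_w^*e_{(w,j)}=e_j$ has norm one, so $e_{(w,j)}=S_we_j$. The vectors $1_{[w]}e_i$, $i\in\widehat\V$, span a dense subspace of $\Hs$. Therefore $\K$ is cyclic.
\end{proof}

\section{Intertwining operators}

We prove Theorem \ref{thmain} through four lemmas. A \emph{kernel} is a function $k$ on $W$ such that
\begin{equation}\label{eqkernel}
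k(x,\lambda\omega)=u(x,\lambda)\,k(x\cdot\lambda,\omega)
\end{equation}
and the matrices $k(\cdot,\cdot,\omega)$ have essentially bounded operator norms. The measure $\sqrt{\rho_i\rho'_{i'}}\,d\mu$ below is the Hellinger measure used by Kakutani \cite{Kak48}.

\begin{lemma}\label{lemker}
The intertwiners are exactly the decomposable operators $A=\int^\oplus A(\omega)\,d\mu$ for which $k(i,i',\omega)=\ip{A(\omega)\delta_i}{\delta_{i'}}$ is a kernel. This kernel and the compression $T$ of $A$ satisfy \eqref{eqpoisson} and \eqref{eqfatou}, with $k$ in place of $k_c$.
\end{lemma}

\begin{proof}
An intertwiner commutes with the multiplications by $1_{[w]}$, which generate $L^\infty(X,\mu)$. So it is decomposable. A decomposable operator is an intertwiner exactly when $U'_\lambda(\omega)A(\lambda\omega)=A(\omega)U_\lambda(\omega)$ a.e., which is \eqref{eqkernel}. For $i\in\widehat\V$ and $i'\in\widehat\V'$,
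\begin{equation}\label{eqcyl}
\int_{[w]}k(i,i',\cdot)\sqrt{\rho_i\rho'_{i'}}\,d\mu=\ip{AS_wS_w^*e_i}{e_{i'}}=\alpha_{i,w}\cj{\alpha'_{i',w}}\ip{Ae_{i\cdot w}}{e_{i'\cdot w}}.
\end{equation}
The empty word gives \eqref{eqpoisson}.

Take $w=\omega|n$, with $n$ so large that $(i,i')\cdot w\in\V\times\V'$. Divide \eqref{eqcyl} by $|\alpha_{i,w}\alpha'_{i',w}|=(\mu_i([w])\mu'_{i'}([w]))^{1/2}$. After division by $\mu([w])$, the numerator tends a.e.\ to $k\sqrt{\rho_i\rho'_{i'}}$ and the denominator to $\sqrt{\rho_i\rho'_{i'}}$, by martingale convergence. This gives \eqref{eqfatou}.
\end{proof}

\begin{lemma}\label{lemlevel}
\begin{enumerate}
\item[(i)] If $k$ is a kernel and $\varepsilon>0$, then $\{|k|>\varepsilon\}$ is a balanced invariant set of finite index.
\item[(ii)] A bounded solution $k$ of \eqref{eqkernel} supported in an invariant set of index $d$ is a kernel, of norm at most $d\|k\|_\infty$.
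\end{enumerate}
\end{lemma}

\begin{proof}
(i) The function $|k|$ is invariant, and $k/|k|$ is a phase. Each row and column of $k(\cdot,\cdot,\omega)$ has $\ell^2$ norm at most $\|A\|$, so the index is at most $\|A\|^2/\varepsilon^2$.

(ii) This is the Schur test.
\end{proof}

\begin{lemma}\label{lemmin}
Let $\M$ be a non-null invariant set of finite index.
\begin{enumerate}
\item[(i)] $\M$ contains a minimal invariant set.
\item[(ii)] If $\M$ is minimal, every invariant function on $\M$ has the form $c(i,\omega)$, with $c$ an invariant function on the base.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal N$ be an invariant set. By \eqref{eqbij}, the shift maps the row of $\mathcal N_{\lambda\omega}$ over $i$ bijectively onto the row of $\mathcal N_\omega$ over $i\cdot\lambda$. So the number $n_{\mathcal N}(i,\omega)$ of elements of the row is an invariant function on $Z$.

(i) Among the non-null invariant subsets of $\M$, choose $\mathcal N$ with the smallest value of the integer $\|n_{\mathcal N}\|_\infty$. If an invariant set $\mathcal N_1\subset\mathcal N$ has the same base, then $\|n_{\mathcal N\setminus\mathcal N_1}\|_\infty<\|n_{\mathcal N}\|_\infty$. So $\mathcal N\setminus\mathcal N_1$ is null.

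(ii) We may assume that the function is real. The points at which it attains its maximum over their row form an invariant set with the same base as $\M$. This set is all of $\M$, so the function is constant on rows.
\end{proof}

\begin{lemma}\label{lemdense}
Let $\mathcal A$ be the set of intertwiners whose kernels are supported in an invariant set of finite index. Then $\mathcal A$ is strongly dense in the space of intertwiners.
\end{lemma}

\begin{proof}
The intertwiners form a corner of the commutant for the disjoint union of the two walks, and the projections defining this corner have diagonal kernels. So we may assume that the walks coincide. Then $\mathcal A$ is a unital $*$-algebra, and it suffices to show that every self-adjoint $A$ in the commutant lies in $\mathcal A''$.

Let $k$ be the kernel of $A$. By Lemma \ref{lemlevel}, $k_n=k1_{\{|k|>1/n\}}$ is the kernel of a self-adjoint $A_n\in\mathcal A$. By dominated convergence,
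$$\|(A-A_n)e_i\|^2=\int\sum_j|(k-k_n)(i,j,\omega)|^2\,d\mu_i(\omega)\longrightarrow0.$$
Since $A$ and $A_n$ commute with $S_w$, we get $A_n\xi\to A\xi$ for $\xi$ in the dense span of the vectors $S_we_i$. The norms $\|A_n\|$ need not be bounded, so we pass to resolvents. For non-real $z$,
$$\big((A_n-z)^{-1}-(A-z)^{-1}\big)(A-z)\xi=(A_n-z)^{-1}(A-A_n)\xi\longrightarrow0.$$
The resolvents are uniformly bounded and the vectors $(A-z)\xi$ are dense. Hence $(A_n-z)^{-1}\to(A-z)^{-1}$ strongly, and $A\in\mathcal A''$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmain}]
(i) Let $\mathcal C$ be a maximal disjoint family of balanced minimal invariant sets of finite index. It is at most countable because $W$ is $\sigma$-finite. Let $\mathcal N$ be balanced, invariant and of finite index. Both balance and finite index pass to invariant subsets. So $\mathcal N\setminus\bigcup\mathcal C$ is null, by maximality and Lemma \ref{lemmin}(i).

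(ii) If $\|c\|<\infty$, then $k_c$ is a kernel, and it determines $c$. Conversely, let $k$ be a kernel. By Lemma \ref{lemlevel}(i), it vanishes off $\bigcup\mathcal C$. On $\M\in\mathcal C$ the function $k\cj{\theta_\M}$ is bounded and invariant, so by Lemma \ref{lemmin}(ii) it has the form $c_\M(i,\omega)$. Thus $k=k_c$. Lemma \ref{lemker} and Theorem \ref{thBJK} give the formulas and the equalities $\|c\|=\|A\|=\|T\|$.

(iii) The first assertion follows from Lemma \ref{lemlevel}(ii), and the last from Lemma \ref{lemker}. Let $A\in\mathcal A$ have kernel $k$, and enumerate $\mathcal C$ as $\M_1,\M_2,\dots$. The kernels $k1_{\M_1\cup\dots\cup\M_n}$ have uniformly bounded norms, by Lemma \ref{lemlevel}(ii). Their operators converge to $A$ on each $S_we_i$, hence strongly. Now apply Lemma \ref{lemdense}.
\end{proof}

The existence of intertwiners can be tested without reference to $W$.

\begin{definition}
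A set $D\subset\V\times\V'$ is \emph{asymptotically balanced} if its rows and columns have bounded cardinality and there are $t:D\to\bt$ and $x=(i,i')\in D$ with the following property. For $\omega$ in a set of positive $\mu_i$-measure, all the pairs $x\cdot\omega|n$ are defined and lie in $D$, and
\begin{equation}\label{eqratio}
t(x\cdot\omega|n)\,\frac{\alpha_{i,\omega|n}}{\alpha'_{i',\omega|n}}
\end{equation}
has a finite non-zero limit.
\end{definition}

\begin{corollary}\label{corcrit}
\begin{enumerate}
\item[(i)] Two Cuntz dilations are disjoint if and only if $\V\times\V'$ has no asymptotically balanced subset.
\item[(ii)] The Cuntz dilation of a walk is irreducible if and only if all bounded harmonic functions on $\V$ are constant and no asymptotically balanced subset of $\V\times\V$ is disjoint from the diagonal.
\end{enumerate}
\end{corollary}

\begin{proof}
(i) Let $T\neq0$ be in $\B(\K,\K')^{\bm\sigma}$, with kernel $k$. Choose $\varepsilon>0$ such that $\{|k|>\varepsilon\}$ is not null. Put $D=\{x:|T_x|>\varepsilon\}$ and $t(x)=T_x/|T_x|$. The rows and columns of $D$ have at most $\|T\|^2/\varepsilon^2$ elements. By \eqref{eqfatou}, almost every path in $\{|k|>\varepsilon\}$ eventually stays in $D$. After applying a power of $\tau$, we obtain a non-null set of such paths that start at one pair $x=(i,i')$ and never leave $D$. Along almost all of them \eqref{eqratio} tends to $(k/|k|)\sqrt{\rho_i/\rho'_{i'}}$.

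Conversely, let $D$, $t$ and $x$ be given. For $\mu_i$-a.e.\ $\omega$ we have $\rho_i(\omega)>0$ and
$$|\alpha'_{i',\omega|n}/\alpha_{i,\omega|n}|^2\to\rho'_{i'}(\omega)/\rho_i(\omega).$$
So $(x,\omega)\in W$ for almost all $\omega$ in the given set. Let $\M$ consist of the points $(y,\omega)\in W$ such that $y\cdot\omega|n$ is eventually in $D$ and
$$\theta(y,\omega)=\lim_nu(y,\omega|n)\,t(y\cdot\omega|n)$$
exists. Then $\M$ is invariant, non-null and balanced. By \eqref{eqbij}, finitely many distinct elements of a row of $\M_\omega$ are eventually carried to distinct elements of a row of $D$, and likewise for columns. So $\M$ has finite index, and $\theta$ is a non-zero kernel.

(ii) By Definition \ref{defwalk}(i), equation \eqref{eqharm} does not mix diagonal and off-diagonal entries. So $\B(\K)^{\bm\sigma}$ is the direct sum of its diagonal elements and its elements with zero diagonal. The former are the bounded harmonic functions. By the proof of (i), a non-zero element with zero diagonal gives a set $D$ that avoids the diagonal. Conversely, such a set gives a non-zero kernel with zero diagonal.
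\end{proof}

\section{Recurrent walks}

Let $\mathcal C_0$ be the family of balanced minimal invariant sets $C\subset\V\times\V'$, in the sense of Definition \ref{defCD}, whose rows and columns are finite. Pick $x_C\in C$ for each $C\in\mathcal C_0$. Let $F_C(x)$ be the set of non-empty words $w$, possible at $x$, such that $x\cdot w=x_C$ and no shorter non-empty prefix has this property. Let $\M_C$ be the set of points $(x,\omega)\in W$ for which $x\cdot\omega|n$ is eventually in $C$.

\begin{theorem}\label{threc}
Suppose that, from every starting point, the first walk almost surely visits some vertex infinitely often. The second walk is arbitrary. Then in Theorem \ref{thmain} one can take $\mathcal C=\{\M_C:C\in\mathcal C_0\}$, and the coefficients are scalars. For a suitable choice of phases, they are $c_C=T_{x_C}$, and
\begin{equation}\label{eqCD}
T_{i,i'}=\sum_{C\in\mathcal C_0}c_C\sum_{w\in F_C(i,i')}\alpha_{i,w}\cj{\alpha'_{i',w}}.
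\end{equation}
\end{theorem}

When both graphs are finite, the hypothesis holds and $\mathcal C_0$ is finite. Then all coefficients are admissible, and this is the main theorem of \cite{CD20}.

\begin{proof}
\emph{Step 1: the sets $\M_C$.} Let $C\in\mathcal C_0$. By (a), $\mu_i=\mu'_{i'}$ for $(i,i')\in C$, and the probabilities $|\alpha_{i,\lambda}|^2$ define a Markov chain on $C$. It is irreducible, by minimality. Its first coordinate almost surely visits some vertex infinitely often, and the rows are finite, so it is recurrent.

A word $w$ possible at $i$ maps the row over $i$ injectively into the row over $i\cdot w$. By irreducibility, all non-empty rows have the same cardinality $l(C)$. Similarly, all non-empty columns have the same cardinality $r(C)$. As in Corollary \ref{corcrit}, the rows of $(\M_C)_\omega$ have at most $l(C)$ elements and the columns at most $r(C)$. So $\M_C$ is a non-null invariant set of finite index. Distinct minimal sets are disjoint, hence so are the sets $\M_C$.

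Define $t_C:C\to\bt$ by $t_C(x_C\cdot w)=\cj{u(x_C,w)}$. This is well defined: if two words lead to the same pair, append to both a word leading back to $x_C$ and use (b). The sequence $u(x,\omega|n)\,t_C(x\cdot\omega|n)$ is constant once the path is in $C$. Its limit $\theta_C$ is a phase on $\M_C$, and $\theta_C(x,\omega)=t_C(x)$ for $x\in C$.

Let $f$ be a bounded invariant function on $\M_C$. Then $g(i,i')=\int f(i,i',\cdot)\,d\mu_i$ is a bounded harmonic function for the recurrent chain on $C$, so it is constant. By martingale convergence, $f(x,\omega)=\lim_ng(x\cdot\omega|n)$ is constant too. Hence $\M_C$ is minimal, and the invariant functions on its base are constant.

\emph{Step 2: these sets cover.} Let $\M$ be balanced, invariant and of finite index, with phase $\theta$. Let $T$ be the operator given by the kernel $\theta$, and put $D=\{x:|T_x|>1/2\}$. This set has finite rows and columns. By \eqref{eqfatou}, $|T_{x\cdot\omega|n}|\to1$ for a.e.\ $(x,\omega)\in\M$. The first coordinate visits some vertex infinitely often, so almost every path in $\M$ visits some pair of $D$ infinitely often.

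Fix $y=(j,j')\in D$ such that the paths in $\M$ visiting $y$ infinitely often form a non-null set. It suffices to show that the set $C$ of pairs reachable from $y$ belongs to $\mathcal C_0$. We have
$$1=|T_y|\leq\int|\theta(y,\cdot)|\sqrt{\rho_j\rho'_{j'}}\,d\mu\leq1.$$
Equality forces $\mu_j=\mu'_{j'}$ and $\theta(y,\omega)=T_y$ for $\mu_j$-a.e.\ $\omega$. The first identity gives (a) on $C$. The second, with \eqref{eqkernel} and \eqref{eqpoisson}, gives $T_{y\cdot w}=\cj{u(y,w)}\,T_y$ for all possible $w$. This yields (b) and the inclusion $C\subset D$. Finally, the chain on $C$ started at $y$ returns to $y$ infinitely often with positive probability. So $y$ is a recurrent state and can be reached from every point of $C$. Thus $C$ is minimal.

\emph{Step 3: the formula.} By recurrence of the chain on $C$, the set $\{\omega:(i,i',\omega)\in\M_C\}$ is, up to a null set, the disjoint union of the cylinders $[w]$, $w\in F_C(i,i')$, intersected with $\{\rho_i\rho'_{i'}>0\}$. The operator with kernel $\theta_C$ has entry $1$ at $x_C$. So by \eqref{eqcyl} the cylinder $[w]$ contributes $c_C\alpha_{i,w}\cj{\alpha'_{i',w}}$ to \eqref{eqpoisson}. This proves \eqref{eqCD}, and also $T_{x_C}=c_C$.
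\end{proof}

For the rest of this section the two walks coincide and are connected and recurrent. Every $C\in\mathcal C_0$ then projects onto $\V$ in both coordinates. Fix $o\in\V$. The next proof adapts the ratio limit argument by which recurrent groups are shown to be unimodular \cite{GKR77}.

\begin{lemma}\label{lemunimod}
We have $l(C)=r(C)$ for every $C\in\mathcal C_0$. If the walk is positive recurrent, then $\mathcal C_0$ is finite.
\end{lemma}

\begin{proof}
Let $Y=\{j\in\V:\mu_j=\mu_o\}$. For $j\in Y$, the same words are possible at $j$ and at $o$, with the same probabilities $p_w$, and $\mu_{j\cdot w}=\mu_{o\cdot w}$. So the set $F$ of words that return to $Y$ for the first time does not depend on the starting point $j\in Y$. The walk watched on $Y$ applies $w\in F$ with probability $p_w$.

Put $C_Y=C\cap(Y\times Y)$. Every pair $(i,j)\in C$ has $\mu_i=\mu_j$, so $C_Y$ contains the full rows and columns of $C$ over the points of $Y$. The chain on $C$ watched on $C_Y$ also applies $w\in F$ with probability $p_w$.

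Both induced chains are irreducible and recurrent. Each $w$ acts injectively, so the transposes of their transition matrices are substochastic. These transposes are irreducible and have infinite Green function, so they are stochastic and recurrent.

Let $\Pi$ be either transition matrix, and let $G_s=\sum_ns^n\Pi^n$. Recurrence of $\Pi$ gives $G_s(x,y)/G_s(y,y)\to1$ as $s\uparrow1$. Recurrence of its transpose gives $G_s(x,y)/G_s(x,x)\to1$. Hence any two entries of $G_s$ are asymptotically equivalent.

Write $G_s$ for the chain on $Y$ and $\widetilde G_s$ for the chain on $C_Y$. For $x=(i,j)\in C_Y$,
$$G_s(i,i)=\sum_{j':(i,j')\in C}\widetilde G_s(x,(i,j'))\sim l(C)\,\widetilde G_s(x,x).$$
In the same way $G_s(j,j)\sim r(C)\,\widetilde G_s(x,x)$. Since $G_s(i,i)\sim G_s(j,j)$, we get $l(C)=r(C)$.

If the walk is positive recurrent, its stationary distribution restricts to an invariant measure for the chain on $Y$. Counting measure is invariant as well, and the invariant measure is unique up to a scalar. So $Y$ is finite. The disjoint sets $C\in\mathcal C_0$ all meet $\{o\}\times Y$.
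\end{proof}

That $\B(\K)^{\bm\sigma}$ is an algebra under recurrence is in line with \cite{Gir22}. The new point in the next proposition is the trace.

\begin{proposition}\label{prtrace}
For a connected recurrent walk, restriction to $\K$ is a $*$-isomorphism from the commutant onto $\{V_\lambda,V_\lambda^*:\lambda\in\Lambda\}'$. The functional $A\mapsto\ip{Ae_o}{e_o}$ is a faithful normal trace on the commutant. If the walk is positive recurrent, the commutant is finite dimensional.
\end{proposition}

\begin{proof}
Let $i\in\V$. For $\mu_i$-a.e.\ $\omega$, the row of $(\M_C)_\omega$ over $i$ contains the row of $C$ over $i$ and has at most $l(C)$ elements. So the two rows are equal. For $A$ in the commutant, with coefficients $c_C$, it follows that
$$Ae_i=\sum_{C\in\mathcal C_0}c_C\sum_{j:(i,j)\in C}t_C(i,j)\,e_j\in\K.$$
Thus $\K$ reduces the commutant, and restriction is an injective $*$-homomorphism. Both $A|_\K$ and its adjoint commute with $V_\lambda^*=S_\lambda^*|_\K$. Conversely, $\{V_\lambda,V_\lambda^*\}'\subset\B(\K)^{\bm\sigma}$. This identifies the range.

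The displayed formula and Lemma \ref{lemunimod} give
$$\|Ae_o\|^2=\sum_Cl(C)|c_C|^2=\sum_Cr(C)|c_C|^2=\|A^*e_o\|^2.$$
So the functional is tracial and faithful. The last assertion follows from Lemma \ref{lemunimod}.
\end{proof}

\section{Walks with a prescribed commutant}

Propositions \ref{prgen} and \ref{prtrace} give the necessity in Theorem \ref{thrange}. For sufficiency we first use infinitely many labels. The following lemma, a variant of the usual embedding of $\mathcal O_\infty$ in $\mathcal O_2$, then reduces their number to two.

\begin{lemma}\label{lemcode}
Let $(\V,\alpha)$ be a connected walk whose alphabet is a set of positive integers, and let $a,b\in\Lambda$ be distinct. There is a connected walk over $\Lambda$, on a vertex set containing $\V$ and using only the labels $a,b$, with the following properties.
\begin{enumerate}
\item[(i)] Watched on $\V$, it is the original walk, and an edge labeled $n$ takes $2n+3$ steps.
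\item[(ii)] Edges leaving the same vertex have different ends. The graph is finite if $\V$ and the original alphabet are finite.
\item[(iii)] The Cuntz dilations of the two walks have isomorphic commutants.
\end{enumerate}
\end{lemma}

\begin{proof}
Encode $n$ by the word $\beta(n)=aab^nab^n$, and put $q_{i,n}=(\sum_{m\geq n}|\alpha_{i,m}|^2)^{1/2}$. We add two kinds of vertices:
\begin{itemize}
\item $(i,p)$, where $p$ is a non-empty prefix of $aab^n$ for some label $n$ leaving $i$;
\item $[j,m]$, where $1\leq m\leq n$ for some label $n$ entering $j$.
\end{itemize}
Put $[j,0]=j$. The edges
$$i\arr a(i,a)\arr a(i,aa)\arr b(i,aab),\qquad[j,m]\arr b[j,m-1]$$
have weight $1$. The edges
$$(i,aab^n)\arr b(i,aab^{n+1}),\qquad(i,aab^n)\arr a[i\cdot n,n]$$
have weights $q_{i,n+1}/q_{i,n}$ and $\alpha_{i,n}/q_{i,n}$, and are omitted when the weight is $0$. At most one edge labeled $a$ enters $[j,n]$, because at most one $i$ has $i\cdot n=j$. The other requirements of Definition \ref{defwalk} are immediate. The word $\beta(n)$ leads from $i$ to $i\cdot n$ with weight $\alpha_{i,n}$. This gives connectedness, (i) and (ii).

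For (iii), let $(S_\lambda)$ on $\Hs$ be the dilation of the new walk. No code word is a prefix of another, so the isometries $\widetilde S_n=S_{\beta(n)}$ have orthogonal ranges. For $i\in\V$ we have $\widetilde S_n^*e_i=\alpha_{i,n}e_{i\cdot n}$. Comparing norms gives $e_i=\sum_n\widetilde S_n\widetilde S_n^*e_i$. Hence
$$\Hs_0=\Span\{\widetilde S_ve_i:i\in\V,\ v\text{ a word}\}$$
carries the dilation $(\widetilde S_n)$ of the original walk.

The closed span of the spaces $S_w\Hs_0$ is invariant under $S_\lambda^*$, since $S_\lambda^*\xi=\sum_nS_\lambda^*S_{\beta(n)}\widetilde S_n^*\xi$ for $\xi\in\Hs_0$. The basis vector of each new vertex is a multiple of some $S_w^*e_i$ with $i\in\V$. So this span is $\Hs$.

Let $X_0\subset X$ be the set of infinite concatenations of code words. In the model of Theorem \ref{thmodel}, the vectors of $\Hs_0$ are supported in $X_0$. In an element of $X_0$, the string $aa$ occurs only at the start of a code word. Therefore $wX_0\cap X_0=\emptyset$ unless $w$ is a concatenation of code words. It follows that multiplication by $1_{X_0}$ is the projection $P_0$ onto $\Hs_0$. It also follows that, on $\Hs_0$, each operator $P_0S_{w'}^*S_wP_0$ is $0$, or $\widetilde S_v$, or $\widetilde S_v^*$, for some word $v$.

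Since $P_0$ lies in the von Neumann algebra generated by the $S_\lambda$, restriction to $\Hs_0$ is a $*$-homomorphism between the two commutants. It is injective because $\Hs_0$ is cyclic. If a unitary $B$ on $\Hs_0$ commutes with the $\widetilde S_n$, then
$$\ip{S_wB\xi}{S_{w'}B\eta}=\ip{S_w\xi}{S_{w'}\eta}\qquad(\xi,\eta\in\Hs_0).$$
So $S_w\xi\mapsto S_wB\xi$ extends to a unitary in the commutant of $(S_\lambda)$. Hence restriction is onto.
\end{proof}

We treat finite algebras first. A unitary on $\ell^2(I)$ is \emph{monomial} if it permutes the basis vectors up to scalars.

\begin{lemma}\label{lemmono}
Let $M$ be finite and injective, with separable predual. There are a countable set $I$ and countably many monomial unitaries on $\ell^2(I)$ whose commutant is isomorphic to $M$. The underlying permutations generate a transitive group, and any finitely many of them have finite orbits. If $\dim M<\infty$, then $I$ and the family are finite.
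\end{lemma}

\begin{proof}
Let $R$ be the hyperfinite II$_1$ factor. By Connes' theorem \cite{Con76}, the type II$_1$ part of $M$ is the tensor product of its center with $R$; see \cite[Chapter XVI]{Tak}. So $M=\bigoplus_{j\in J}M_j$, where $J=\{1,\dots,q\}$ or $J=\bn$ (then $q=\infty$), and each $M_j$ is one of
$$M_n(\bc),\qquad R,\qquad M_n(\bc)\otimes L^\infty[0,1],\qquad R\,\bar\otimes\,L^\infty[0,1].$$
Each $M_j$ is isomorphic to the commutant of a twisted regular representation $L_j$ of a countable abelian torsion group $G_j$. For $M_n(\bc)$ take $(\bz/n)^2$ with the cocycle $((r,s),(r',s'))\mapsto\exp(2\pi\sqrt{-1}\,sr'/n)$. For $R$ take an infinite direct sum of copies of the case $n=2$. For $L^\infty[0,1]$ take $\bigoplus_\bn\bz/2$ with no twist. Products of groups give the tensor products.

Let $G=\bigoplus_jG_j$, and let $L_j$ act on $\ell^2(G)$ through the $j$-th coordinate. Let $Q_j$ be the projection onto $\ell^2(\{g:g_j=0\})$.

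To separate the summands we use the Haar basis on $\Xi=\bigoplus_{1\leq n<q}\bz/2$. For $n<q$, let $\Xi_{n,y}$ be the set of $\xi\in\Xi$ whose coordinates beyond the $n$-th form a given finitely supported sequence $y$. Put $h_{n,y}(\xi)=(-1)^{\xi_n}1_{\Xi_{n,y}}(\xi)$ and $H_n=\Span\{h_{n,y}\}_y$. If $q<\infty$, let $H_q$ be the constants. Then $\ell^2(\Xi)=\bigoplus_{j\in J}H_j$.

Let $f_{n,y}$ be the permutation operator that flips $\xi_n$ on $\Xi_{n,y}$, and let $f_n$ flip $\xi_n$ everywhere. These operators preserve each $H_j$, as follows.
\begin{itemize}
\item For $j>n$ they are the identity on $H_j$.
\item On $H_n$ we have $f_n=-I$, while $f_{n,y}$ changes only the sign of $h_{n,y}$.
\item For $j<n$ they permute the vectors $h_{j,y'}$. The $f_n$ with $n>j$ together do so transitively.
\end{itemize}
So they act irreducibly and inequivalently on the spaces $H_j$.

For $l\neq j$ in $J$, put $\gamma_{l,j}=f_j$ if $j<l$, and $\gamma_{l,j}=-f_l$ if $l<j$. Then $\gamma_{l,j}$ is $I$ on $H_l$ and $-I$ on $H_j$. On $\ell^2(\Xi\times G)$ consider the monomial unitaries
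$$f_{n,y}\otimes I,\qquad f_n\otimes I,\qquad I\otimes L_j(g),\qquad\Gamma_{l,j}=\gamma_{l,j}\otimes Q_l+I\otimes(I-Q_l).$$
Their permutations act transitively. Finitely many of them change only finitely many coordinates of $\xi$, and translate $g$ within a finite subgroup. So they have finite orbits.

An operator commuting with the first two families has the form $\bigoplus_jI_{H_j}\otimes B_j$. On $H_j\otimes\ell^2(G)$ we have $\Gamma_{l,j}=I\otimes(I-2Q_l)$. So if the operator commutes with all four families, then $B_j$ commutes with every $L_l(g)$, and with $Q_l$ for $l\neq j$. The operators $L_l(g)$ and $Q_l$ with $l\neq j$ act irreducibly on $\ell^2(\bigoplus_{l\neq j}G_l)$. Hence $B_j\in L_j(G_j)'\otimes I$.

Conversely, every bounded family $(B_j)$ of this form gives an operator in the commutant. Indeed, $B_j$ commutes with $Q_l$ for $l\neq j$, and each $\Gamma_{j,m}$ is the identity on $H_j\otimes\ell^2(G)$. Thus the commutant is $\bigoplus_jM_j$.
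\end{proof}

For general injective algebras we use a martingale model on a Bratteli diagram. Such models come from Connes \cite{Con75} and Connes and Woods \cite{CW89}; see Renault's account \cite{Ren17}. We need one for algebras that are not factors, so we give the argument.

\begin{lemma}\label{lemmart}
Let $M$ be injective, with separable predual. There exist the following data.
\begin{enumerate}
\item[(i)] Countable sets $\mathcal P_n$, $n\geq0$, with $|\mathcal P_0|=1$, each carrying an equivalence relation $\sim$ with finite classes.
\item[(ii)] Pairwise disjoint countable sets $\mathcal E_v$, one for each class $v$, each with a strictly positive probability distribution $\pi$. Every element of $\mathcal P_{n+1}$ is uniquely written as $p\epsilon$, with $p\in\mathcal P_n$ and $\epsilon\in\mathcal E_{[p]}$. Moreover $p\epsilon\sim p'\epsilon$ whenever $p\sim p'$.
\item[(iii)] Non-zero matrix units $m_{p,p'}\in M$, for $p\sim p'$ in $\mathcal P_n$, with $\sum_pm_{p,p}=1$ and $m_{p,p'}=\sum_\epsilon m_{p\epsilon,p'\epsilon}$. They generate von Neumann subalgebras $N_n$ whose union is weakly dense.
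\item[(iv)] Normal conditional expectations $E_n:M\to N_n$, preserving one faithful normal state, with $E_n(m_{p\epsilon,p'\epsilon'})=\delta_{\epsilon,\epsilon'}\pi(\epsilon)\,m_{p,p'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Step 1.} We recall why $M$ is the Feldman--Moore algebra $L(\Rel)$ \cite{FM77} of a hyperfinite non-singular equivalence relation. This is clear for type I algebras and is preserved by countable direct sums. So assume that $M=\int^\oplus M(s)\,ds$, where the $M(s)$ are factors not of type I. Almost all of them are injective \cite{Con76}.

By \cite{Con76,Kri76,Haa87}, each such factor is isomorphic to $M_t=L^\infty[0,1]\rtimes_t\bz$ for some non-singular transformation $t$. Any such $t$ is ergodic, hence aperiodic. The transformations form a Polish group. The algebra $M_t$ is generated on $L^2[0,1]\otimes\ell^2(\bz)$ by $L^\infty[0,1]\otimes I$ and a unitary that depends continuously on $t$. So $t\mapsto M_t$ is a Borel map for the Effros Borel structure \cite{Eff65}.

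Realize all these algebras on one separable space $H$. The triples $(s,t,U)$, with $U$ a unitary on $H\otimes\ell^2$ and $U(M(s)\otimes I)U^*=M_t\otimes I$, form a Borel set. It has a non-empty section for a.e.\ $s$. The Jankov--von Neumann theorem \cite[Theorem 18.1]{Kec95} gives a measurable choice $s\mapsto(t_s,U_s)$. Hence $M\cong\int^\oplus M_{t_s}\,ds$. This is the crossed product by the aperiodic transformation $(s,y)\mapsto(s,t_sy)$, whose orbit relation is hyperfinite \cite{CFW81}.

So let $M=L(\Rel)$ on a probability space $(Y,\nu)$, with $Y$ a Borel subset of $\{0,1\}^\bn$, ordered lexicographically. Write $\Rel=\bigcup_n\Rel_n$, where the $\Rel_n$ are increasing Borel relations with finite classes and $\Rel_0$ is equality.

\emph{Step 2.} We make the Radon--Nikodym cocycle $\Delta$ rational. Let $s_n(y)$ be the least element of the $\Rel_n$-class of $y$, and put $d_n(y)=\Delta(s_{n-1}(y),s_n(y))$. This function is $\Rel_{n-1}$-invariant, and
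$$\Delta(y,z)=\prod_{m\leq n}d_m(y)/d_m(z)\quad\text{on }\Rel_n.$$
Choose a positive rational valued Borel function $d'_n$ of $d_n$ with $|\log(d'_n/d_n)|\leq2^{-n}$. Multiply $\nu$ by the density $\prod_nd'_n/d_n$ and normalize. The new cocycle is $\prod_{m\leq n}d'_m(y)/d'_m(z)$ on $\Rel_n$. We may therefore assume that $\Delta$ is rational valued.

\emph{Step 3.} The \emph{pattern} of an $\Rel_n$-class $\{y_1<\dots<y_h\}$ consists of $h$, the first $n$ digits of each $y_a$, the numbers $\Delta(y_a,y_b)$, and the partitions of $\{1,\dots,h\}$ induced by $\Rel_0,\dots,\Rel_n$. There are countably many patterns. Let $\mathcal P_n$ be the partition of $Y$ according to the pattern of the class of $y$ and the position of $y$ in it. After discarding an invariant null set, all the pieces have positive measure.

Write $p\sim p'$ if the two pieces have the same pattern. Changing position inside the $\Rel_n$-class is then a bijection $p'\to p$ with constant Radon--Nikodym derivative. Let $m_{p,p'}\in L(\Rel)$ be its partial isometry.

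For a pattern $v$ of level $n$, let $\mathcal E_v$ be the set of pairs consisting of a pattern of level $n+1$ and one of its $\Rel_n$-blocks that has pattern $v$. For $p\in v$ and $\epsilon\in\mathcal E_v$, let $p\epsilon$ be the piece in that block at the position given by $p$. The number $\pi(\epsilon)=\nu(p\epsilon)/\nu(p)$ does not depend on $p\in v$, because the derivatives are constant. The partitions separate points and the graphs of the bijections cover $\Rel$. This proves (i)--(iii).

The state $\varphi$ defined by $\nu$ satisfies $\varphi(m_{p,p'})=\delta_{p,p'}\nu(p)$, and its modular group multiplies each $m_{p,p'}$ by scalars. By Takesaki's theorem \cite[Theorem IX.4.2]{Tak}, there is a normal $\varphi$-preserving expectation $E_n$ onto $N_n$. Finally, for $r\sim r'$ in $\mathcal P_n$,
$$\varphi(m_{r,r'}m_{p\epsilon,p'\epsilon'})=\delta_{r',p}\,\delta_{r,p'}\,\delta_{\epsilon,\epsilon'}\,\pi(\epsilon)\nu(p'),$$
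which gives the formula in (iv).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thrange}]
Only sufficiency remains.

(i) Let $U_1,\dots,U_m$ be the unitaries of Lemma \ref{lemmono}, with the identity added so that $m\geq2$. The operators $V_n^*=U_n/\sqrt m$ define a connected walk on the finite set $I$. Its commutant is $M$, by Proposition \ref{prtrace}. Apply Lemma \ref{lemcode}.

(ii) List the unitaries of Lemma \ref{lemmono} as an infinite sequence $U_1,U_2,\dots$, with repetitions if necessary. Fix $o\in I$, and let $O_n$ be its finite orbit under the first $n$ permutations. Choose $p_n>0$ with sum $1$ such that $r_n=\sum_{m>n}p_m$ satisfies $r_n|O_n|\to0$. Use two labels for each $n$, with $V^*=\sqrt{p_n/2}\,U_n$ and $V^*=\sqrt{p_n/2}\,U_n^{-1}$. This defines a connected walk on $I$.

Its transition matrix $\Pi$ dominates $(1-r_n)\Pi_n$ entrywise, where $\Pi_n$ is symmetric, stochastic and preserves $O_n$. By the Cauchy--Schwarz inequality, $\Pi_n^{2m}(o,o)\geq1/|O_n|$. So, for every $n$,
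$$\sum_{m\geq0}\Pi^{2m}(o,o)\geq\frac1{|O_n|}\sum_{m\geq0}(1-r_n)^{2m}\geq\frac1{2r_n|O_n|}.$$
The walk is therefore recurrent, and its commutant is $M$ by Proposition \ref{prtrace}. Name the two labels of $U_n$ by distinct integers larger than $1/p_n$, and apply Lemma \ref{lemcode}. The coded walk is recurrent. Its mean return time to $o$ is infinite, since the first coded edge already has infinite mean length.

(iii) Take the data of Lemma \ref{lemmart}, and let $\V=\bigsqcup_n\mathcal P_n$. Use two labels $\epsilon$ and $\bar\epsilon$ for each $\epsilon\in\bigsqcup_v\mathcal E_v$. Give the edge $p\arr\epsilon p\epsilon$ the weight $\sqrt{2\pi(\epsilon)/3}$, or $\sqrt{\pi(\epsilon)}$ if $p\in\mathcal P_0$. Give the edge $p\epsilon\arr{\bar\epsilon}p$ the weight $1/\sqrt3$. This is a connected walk. It is transient because, away from the root, its level increases with probability $2/3$.

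Two vertices have a common outgoing label only if they lie in the same class of the same $\mathcal P_n$. By \eqref{eqharm}, every $T\in\B(\K)^{\bm\sigma}$ is therefore block diagonal with respect to the classes. We identify block diagonal operators with bounded sequences
$$T_n=\sum_{p\sim p'\text{ in }\mathcal P_n}T_{p,p'}\,m_{p',p}\in N_n.$$
By Lemma \ref{lemmart}(iii) and (iv), equation \eqref{eqharm} becomes
$$T_0=E_0(T_1),\qquad T_n=\tfrac23E_n(T_{n+1})+\tfrac13T_{n-1}\quad(n\geq1).$$
Put $x_0=T_0$ and $x_n=2T_n-T_{n-1}$. These equations say precisely that $E_n(x_{n+1})=x_n$ for all $n\geq0$.

A bounded martingale has the form $x_n=E_n(x)$ for a unique $x\in M$. Indeed, any $\sigma$-weak cluster point of $(x_n)$ will do, and $E_n(x)\to x$ $\sigma$-weakly for every $x\in M$. So
$$x\longmapsto T,\qquad T_n=2^{-n}E_0(x)+\sum_{m=1}^n2^{m-n-1}E_m(x),$$
is a unital completely positive bijection from $M$ onto $\B(\K)^{\bm\sigma}$. Its inverse $T\mapsto\lim_nT_n$ is completely positive as well. By Proposition \ref{prgen}, $M$ is unitally completely order isomorphic to the commutant, hence $*$-isomorphic to it. Lemma \ref{lemcode} finishes the proof.
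\end{proof}

\section{Examples}

\begin{example}\label{exZ}
Let $\V=\bz/3$ and $\V'=\bz$, with labels $\pm1$ acting by addition and all weights equal to $1/\sqrt2$. The product $\V\times\V'$ splits into three balanced minimal invariant sets, according to the value of $i'-i$ modulo $3$. Their rows are infinite, so $\mathcal C_0$ is empty. By Theorem \ref{threc} the two representations are disjoint, although the count for finite graphs would give dimension three.

If both walks are on $\bz$, then $\mathcal C_0$ consists of the sets $\{i'-i=n\}$, $n\in\bz$. The condition $\|c\|<\infty$ says that $(c_n)$ is the sequence of Fourier coefficients of a bounded function. So the norm condition in Theorem \ref{thmain} cannot be dropped.
\end{example}

\begin{example}\label{exchain}
Let $\V=\V'=\{0,1,2,\dots\}$ and $n\cdot\lambda=n+1$ for all $\lambda$. The weights at $n$ are unit vectors $a_n,a'_n\in\ell^2(\Lambda)$, which we take to have no zero entries. There is no minimal invariant set of pairs of vertices. Equation \eqref{eqharm} reads $T_{r,s}=\ip{a_r}{a'_s}T_{r+1,s+1}$. It has a non-zero bounded solution exactly when
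$$\sum_n\big(1-|\ip{a_{r+n}}{a'_{s+n}}|\big)<\infty$$
for some $r,s$, and the solution can then be supported on one diagonal. This is Kawamura's criterion for generalized permutative representations \cite{Kaw05}. It can hold even when condition (a) of Definition \ref{defCD} fails at every pair.
\end{example}

\begin{example}
Let $\Lambda$ generate a countable group $G$ as a semigroup. Put $g\cdot\lambda=g\lambda$ and $\alpha_{g,\lambda}=\sqrt{p_\lambda}$, with $p_\lambda>0$ and $\sum p_\lambda=1$. All the measures $\mu_g$ agree, so $W=G\times G\times X$. The sets $\M_h=\{(g,hg):g\in G\}\times X$, $h\in G$, partition $W$. They are minimal, have index $1$ and phase $1$, and their base is $Z$. Theorem \ref{thmain} expands each element of the commutant in a series indexed by $G$, whose coefficients are bounded functions on the Poisson boundary $\partial G$. This is the Fourier expansion in the crossed product $L^\infty(\partial G)\rtimes G$ found by Izumi \cite{Izu04}.
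\end{example}

\begin{thebibliography}{CDPW22}

\bibitem[BBDR21]{BBDR21} B.~V.~R. Bhat, P. Bikram, S. De, and N. Rakshit, \emph{Poisson boundary on full Fock space}, arXiv:2109.02010.

\bibitem[BJKW00]{BJKW00} O. Bratteli, P.~E.~T. Jorgensen, A. Kishimoto, and R.~F. Werner, \emph{Pure states on $\mathcal O_d$}, J. Operator Theory 43 (2000), 97--143.

\bibitem[BJP96]{BJP96} O. Bratteli, P.~E.~T. Jorgensen, and G.~L. Price, \emph{Endomorphisms of $\mathcal B(\mathcal H)$}, Proc. Sympos. Pure Math. 59 (1996), 93--138.

\bibitem[BW24]{BW24} A. Brothier and D. Wijesena, \emph{Irreducible Pythagorean representations of R. Thompson's groups and of the Cuntz algebra}, Adv. Math. 454 (2024), 109871.

\bibitem[CD20]{CD20} N. Christoffersen and D.~E. Dutkay, \emph{Representations of Cuntz algebras associated to random walks on graphs}, arXiv:2009.10686.

\bibitem[CDPW22]{CDPW22} N. Christoffersen, D.~E. Dutkay, G. Picioroaga, and E.~S. Weber, \emph{Parseval frames from compressions of Cuntz algebras}, arXiv:2201.09714.

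\bibitem[Con75]{Con75} A. Connes, \emph{On hyperfinite factors of type III$_0$ and Krieger's factors}, J. Funct. Anal. 18 (1975), 318--327.

\bibitem[Con76]{Con76} A. Connes, \emph{Classification of injective factors}, Ann. of Math. 104 (1976), 73--115.

\bibitem[CFW81]{CFW81} A. Connes, J. Feldman, and B. Weiss, \emph{An amenable equivalence relation is generated by a single transformation}, Ergodic Theory Dynam. Systems 1 (1981), 431--450.

\bibitem[CW89]{CW89} A. Connes and E.~J. Woods, \emph{Hyperfinite von Neumann algebras and Poisson boundaries of time dependent random walks}, Pacific J. Math. 137 (1989), 225--243.

\bibitem[Cun77]{Cun77} J. Cuntz, \emph{Simple $C^*$-algebras generated by isometries}, Comm. Math. Phys. 57 (1977), 173--185.

\bibitem[DKS01]{DKS01} K.~R. Davidson, D.~W. Kribs, and M.~E. Shpigel, \emph{Isometric dilations of non-commuting finite rank $n$-tuples}, Canad. J. Math. 53 (2001), 506--545.

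\bibitem[DJ14]{DJ14} D.~E. Dutkay and P.~E.~T. Jorgensen, \emph{Monic representations of the Cuntz algebra and Markov measures}, arXiv:1401.2186.

\bibitem[Eff65]{Eff65} E.~G. Effros, \emph{The Borel space of von Neumann algebras on a separable Hilbert space}, Pacific J. Math. 15 (1965), 1153--1164.

\bibitem[FM77]{FM77} J. Feldman and C.~C. Moore, \emph{Ergodic equivalence relations, cohomology, and von Neumann algebras I, II}, Trans. Amer. Math. Soc. 234 (1977), 289--359.

\bibitem[Gir22]{Gir22} F. Girotti, \emph{Absorption and fixed points for semigroups of quantum channels}, arXiv:2204.12987.

\bibitem[GKR77]{GKR77} Y. Guivarc'h, M. Keane, and B. Roynette, \emph{Marches al\'eatoires sur les groupes de Lie}, Lecture Notes in Math. 624, Springer, 1977.

\bibitem[Haa87]{Haa87} U. Haagerup, \emph{Connes' bicentralizer problem and uniqueness of the injective factor of type III$_1$}, Acta Math. 158 (1987), 95--148.

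\bibitem[Izu04]{Izu04} M. Izumi, \emph{Non-commutative Poisson boundaries}, Contemp. Math. 347 (2004), 69--81.

\bibitem[Izu12]{Izu12} M. Izumi, \emph{$E_0$-semigroups: around and beyond Arveson's work}, arXiv:1209.5838.

\bibitem[Kak48]{Kak48} S. Kakutani, \emph{On equivalence of infinite product measures}, Ann. of Math. 49 (1948), 214--224.

\bibitem[Kaw05]{Kaw05} K. Kawamura, \emph{Generalized permutative representations of Cuntz algebras}, arXiv:math/0505101.

\bibitem[Kec95]{Kec95} A.~S. Kechris, \emph{Classical descriptive set theory}, Springer, 1995.

\bibitem[Kri76]{Kri76} W. Krieger, \emph{On ergodic flows and the isomorphism of factors}, Math. Ann. 223 (1976), 19--70.

\bibitem[Mac51]{Mac51} G.~W. Mackey, \emph{On induced representations of groups}, Amer. J. Math. 73 (1951), 576--592.

\bibitem[Pop89]{Pop89} G. Popescu, \emph{Isometric dilations for infinite sequences of noncommuting operators}, Trans. Amer. Math. Soc. 316 (1989), 523--536.

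\bibitem[Ren17]{Ren17} J. Renault, \emph{Random walks on Bratteli diagrams}, arXiv:1704.06990.

\bibitem[Tak]{Tak} M. Takesaki, \emph{Theory of operator algebras I--III}, Springer, 2002--2003.

\end{thebibliography}

\end{document}
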